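\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Curvature flows without symmetry]{Anisotropic curvature flows and the Orlicz-Christoffel-Minkowski problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a normalized flow of convex hypersurfaces driven by the $k$-th elementary symmetric function of the principal radii and by a function of the normal and the support function. Under a convexity condition on the data, the flow exists for all time and converges to the unique solution of the normalized Orlicz-Christoffel-Minkowski problem. We assume no symmetry and no growth rate of the Orlicz function. The limit is smooth and strictly convex wherever its support function is positive, and we find a sharp integral condition for it to be positive everywhere. In particular, we obtain convex solutions of the $L_p$-Christoffel-Minkowski problem for $1<p<k+1$ without the evenness assumption.
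\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge3$ and $1\le k\le n-2$. Let $M_0\subset\R^n$ be a smooth closed hypersurface which surrounds the origin and is strictly convex, meaning that its principal curvatures are positive. Given $\beta\ge1$ and a smooth positive function $\psi$ on $\uS\times(0,\infty)$, we deform $M_0$ into hypersurfaces $M_t=X(\uS,t)$ by
\begin{equation}\label{flow}
\frac{\pd X}{\pd t}=\left(\frac{\eta(t)\,\sigma_k}{\psi(\nu,\ip X\nu)}\right)^{\beta}\ip X\nu\,\nu-X .
\end{equation}
Here $\nu$ is the outer unit normal, $\eta$ is a normalizing factor, and $\sigma_k$ is the $k$-th elementary symmetric function of the principal radii, scaled to equal $1$ on the unit sphere. In terms of the support function $h$, the radii are the eigenvalues of $b_{ij}=\nabla_{ij}h+h\delta_{ij}$.

The stationary hypersurfaces satisfy, for a constant $c>0$,
\begin{equation}\label{eq}
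c\,\sigma_k=\psi(x,h)\quad\text{on }\uS .
\end{equation}
For $\psi=f(x)/\varphi(s)$ this is the Orlicz-Christoffel-Minkowski problem, and $\varphi(s)=s^{1-p}$ gives the $L_p$-Christoffel-Minkowski problem. The usual sufficient condition for convexity in the $L_p$ case is
\begin{equation}\label{HMS}
\nabla_{ij}\big(f^{-\frac1{k+p-1}}\big)+f^{-\frac1{k+p-1}}\delta_{ij}\ge0 .
\end{equation}

When $p=1$, this condition is due to Guan \& Ma \cite{GM}. When $p\ge k+1$, Hu, Ma \& Shen \cite{HMS} showed that it yields a smooth strictly convex solution. Flow proofs were given by Ivaki \cite{Iv} and Sheng \& Yi \cite{SY}.

When $1<p<k+1$, the support function has no a priori positive lower bound. Guan \& Xia \cite{GX} solved the problem under \eqref{HMS} for \emph{even} $f$, and Zhang \cite{Zh} treated this case by a flow. For non-even $f$, the paper \cite{GX} gives $C^{1,1}$ admissible solutions if $p\ge\frac{k+1}2$, without asserting their convexity. It also gives examples, with $p$ close to $1$, in which \eqref{HMS} holds and $h$ vanishes at a point. To our knowledge, the existence of a convex solution under \eqref{HMS} alone has remained open in this range.

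For general $\varphi$, Ju, Li \& Liu \cite{JLL} introduced \eqref{flow} with $\beta=1$. They assumed that $q(s)=-s\varphi'(s)/\varphi(s)$ is non-increasing and at least $1$, that $1/\varphi(s)=O(s^{k+\eps})$ as $s\to0$, and that $f$ satisfies a strict convexity condition. They proved long-time existence and convergence along a sequence of times. Ding \& Li \cite{DL} treated much more general speeds by flows without a global term. For \eqref{eq}, their hypotheses include $\limsup_{s\to0}\psi/s^k<1<\liminf_{s\to\infty}\psi/s^k$. Capillary versions are studied in \cite{MWZ,Zhu}. The growth conditions of \cite{JLL,DL} keep $h$ away from zero, and they exclude $1<p<k+1$.

In this paper we remove these growth conditions. We take
\begin{equation}\label{eta}
\eta(t)^\beta=\frac{\int_{\uS}h\,\psi(x,h)\dd x}{\int_{\uS}h\,\psi(x,h)^{1-\beta}\sigma_k^\beta\dd x},
\end{equation}
which is the choice of \cite{JLL} when $\beta=1$. Our first assumption is the following.

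\smallskip
{\bf (A)}: $\pd_s\psi>0$, and $\psi(x,s)\to0$ as $s\to0$.
\smallskip

We then set $\psi(x,0)=0$ and $\Psi(x,s)=\int_0^s\psi(x,\tau)\dd\tau$. Let $\cK$ be the class of compact convex sets containing the origin, possibly on the boundary, and put
\[
J(K)=\int_{\uS}\Psi(x,h_K)\dd x,\qquad K\in\cK .
\]
A \emph{solution} of \eqref{eq} is a pair $(K,c)$ with $K\in\cK$, $K\ne\{0\}$ and $c>0$ such that
\begin{equation}\label{weak}
c\dd S_k(K,\cdot)=\psi(x,h_K)\dd x ,
\end{equation}
where $S_k(K,\cdot)$ is the $k$-th area measure. This is the formulation used for $k=n-1$ in \cite{CW06,BIS}.

For a function $P(x,s)$, a unit vector $e\perp x$ and $\xi\in\R$, write
\[
\cH[P]=\nabla_{ee}P+2\xi\,\nabla_e\pd_sP+\xi^2\pd_s^2P+P-s\,\pd_sP .
\]
Our second assumption depends on a parameter $\gamma\in[0,1]$.

\smallskip
{\bf (C$_\gamma$)}: the function $P_\gamma=(s^\gamma/\psi)^{1/(k+\gamma)}$ satisfies $\cH[P_\gamma]\ge0$ for all $x,s,e,\xi$.
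\smallskip

We say that {\bf (C$_\gamma$)} is \emph{strict} if $\cH[P_\gamma]>0$ everywhere. For $\gamma>0$ the strict form is the structure condition of \cite{DL}. We shall see that {\bf (C$_\gamma$)} implies {\bf (C$_0$)}, and that in the $L_p$ case \eqref{HMS} implies {\bf (C$_\gamma$)} whenever $\gamma\le p-1$.

\begin{theorem}\label{thm1}
Let $\beta\ge1$, and assume {\bf (A)} and {\bf (C$_{1/\beta}$)}. Let $M_0$ be any smooth, closed, strictly convex hypersurface surrounding the origin.
\begin{enumerate}
\item[(i)] Flow \eqref{flow} has a unique smooth strictly convex solution $M_t=\pd K_t$ for all $t\ge0$.
\item[(ii)] As $t\to\infty$, $K_t$ converges in the Hausdorff metric to $K$, where $(K,c)$ is the unique solution of \eqref{weak} with $J(K)=J(K_0)$.
\item[(iii)] If {\bf (C$_{1/\beta}$)} is strict and $h_K>0$, then the support functions converge exponentially fast in every $C^l$ norm, and $\pd K$ is smooth and strictly convex.
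\end{enumerate}
\end{theorem}

The next theorem describes the limit and gives conditions for $h_K>0$. It needs only {\bf (C$_0$)}.

\begin{theorem}\label{thm2}
Assume {\bf (A)} and {\bf (C$_0$)}. For every $J_0>0$, equation \eqref{weak} has exactly one solution $(K,c)$ with $J(K)=J_0$. The set $K$ has interior points. On $\{h_K>0\}$ the function $h_K$ is smooth and $(b_{ij})>0$. Moreover $h_K>0$ everywhere, so that $\pd K$ is smooth and strictly convex, in each of the following cases.
\begin{enumerate}
\item[(a)] With $\bar\psi(s)=\max_x\psi(x,s)$ and $\bar\Psi(s)=\int_0^s\bar\psi$, we have
\begin{equation}\label{Vaz}
\int_0^1\bar\Psi(s)^{-\frac1{k+1}}\dd s=\infty .
\end{equation}
\item[(b)] $\psi(\cdot,s)$ is invariant, for all $s$, under a subgroup of $O(n)$ that fixes no nonzero vector. For example, $\psi$ is even in $x$.
\end{enumerate}
\end{theorem}

In case (b), Theorem \ref{thm1} requires no symmetry of $M_0$. Condition \eqref{Vaz} is an analogue of V\'azquez's condition for the strong maximum principle \cite{Va}. It is sharp in the following sense.

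\begin{theorem}\label{thm3}
Let $\psi=(1-\tau\ip x{x_0})^{-m}/\varphi(s)$, where $x_0\in\uS$, $m>k$ and $0<\tau<1$. Suppose that {\bf (A)} holds and \eqref{Vaz} fails, and fix $J_0>0$. If $\tau$ is close enough to $1$, then for every solution of \eqref{weak} with $J(K)=J_0$ and $h_K\in C^2(\{h_K>0\})$, the function $h_K$ vanishes in a neighborhood of $x_0$.
\end{theorem}

For the $L_p$ problem these theorems give the following.

\begin{corollary}\label{cor}
Let $1<p<k+1$, and let $f$ be a smooth positive function satisfying \eqref{HMS}. There is exactly one $K\in\cK\setminus\{\{0\}\}$ with
\[
\dd S_k(K,\cdot)=f\,h_K^{p-1}\dd x .
\]
It has interior points, and $h_K$ is smooth with $(b_{ij})>0$ on $\{h_K>0\}$. For $\beta\ge\max\{1,\frac1{p-1}\}$, flow \eqref{flow} converges to a dilate of $K$ from every $M_0$. For each $p\in(1,k+1)$ there is an $f$ satisfying \eqref{HMS} strictly for which $h_K$ vanishes on a nonempty open set.
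\end{corollary}

To compare with \cite{JLL}, let $\psi=f/\varphi$, $\omega=-\log f$ and $\zeta=\xi/s$. Differentiating $\log P_\gamma$ gives
\begin{equation}\label{Hprod}
\begin{split}
(k+\gamma)\frac{\cH[P_\gamma]}{P_\gamma}
={}&k+q+\nabla_{ee}\omega+(q-\gamma-sq')\zeta^2\\
&+\frac{\big((q-\gamma)\zeta-\nabla_e\omega\big)^2}{k+\gamma}.
\end{split}
\end{equation}
If $q\ge\gamma$ and $q'\le0$, the Cauchy-Schwarz inequality bounds the right side from below by
\begin{equation}\label{Hlow}
k+q+\nabla_{ee}\omega+\frac{(\nabla_e\omega)^2}{k+q}.
\end{equation}
For $q\equiv p-1$, the nonnegativity of \eqref{Hlow} is \eqref{HMS}. In \cite{JLL} one has $q\ge1$, and either $f\equiv1$, or else $q\le a$ and $k+1+\nabla_{ee}\omega+(\nabla_e\omega)^2/(k+a)>0$. So {\bf (A)} and strict {\bf (C$_1$)} hold there, and the growth assumption implies \eqref{Vaz}. Thus Theorems \ref{thm1} and \ref{thm2} contain both main theorems of \cite{JLL}, with exponential convergence in place of convergence along a sequence.

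As a borderline example, take $1/\varphi(s)=s^k\log^\alpha(A+1/s)$ with $\alpha>0$ and $A$ large. It violates the growth conditions of \cite{JLL,DL}, and \eqref{Vaz} holds exactly when $\alpha\le k+1$. Take $f=(1-\tau\ip x{x_0})^{-3k}$, so that $\nabla_{ee}\omega\ge-\frac{3k}2-\frac{(\nabla_e\omega)^2}{3k}$. Since $q-k$ and $sq'$ are uniformly small, \eqref{Hprod} gives {\bf (C$_0$)} for all $\tau\in(0,1)$. The solution is therefore always positive if $\alpha\le k+1$, and it vanishes on an open set if $\alpha>k+1$ and $\tau$ is close to $1$.

The paper is arranged as follows. Section 2 collects a variational inequality and the evolution equations. Section 3 proves long-time existence, with auxiliary functions adapted from \cite{Iv,JLL}. The estimates there may degenerate as $t\to\infty$, so in Section 4 we prove convergence without them, using a second functional which prevents the area measure from charging $\{h=0\}$ in the limit. Section 5 contains the proofs of Theorems \ref{thm2} and \ref{thm3} and of Corollary \ref{cor}.

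\section{Preliminaries}

We compute in local orthonormal frames on $\uS$, and integrals without a domain are over $\uS$. The eigenvalues of $b=(b_{ij})$ are $\lambda_i$, its inverse is $(b^{ij})$, and $\sigma_k^{ij}=\pd\sigma_k/\pd b_{ij}$. We use the following standard facts; see for example \cite{GM,Ur}.

The tensor $b_{ijl}=\nabla_lb_{ij}$ is totally symmetric, $\nabla_i\sigma_k^{ij}=0$, and for each $i$
\begin{equation}\label{comm}
\nabla_{11}b_{ii}=\nabla_{ii}b_{11}+b_{ii}-b_{11}.
\end{equation}
On positive definite matrices, $\sigma_k^{1/k}$ is a concave function of $b$, and $\sigma_k^{-1/k}$ is a concave function of $b^{-1}$. If $b>0$ is diagonal, the numbers $\sigma_k^{ii}\lambda_i$ are positive, add up to $k\sigma_k$, and are ordered like the $\lambda_i$. Hence
\begin{equation}\label{top}
\sigma_k^{11}\lambda_1\ge\frac{k}{n-1}\,\sigma_k\quad\text{if }\lambda_1=\lambda_{\max}.
\end{equation}
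The function $r=\frac12(h^2+|\nabla h|^2)$ is half the squared norm of the position vector, and
\begin{equation}\label{r}
r_i=b_{il}h_l,\qquad r_{ij}=b_{ijl}h_l+b_{il}b_{lj}-hb_{ij}.
\end{equation}

We extend $h$ to $\R^n$ homogeneously of degree one. Given $x_0\in\uS$, put $u(y)=h(x_0+y)$ for $y\in x_0^\perp$, and let $x=(x_0+y)/\sqrt{1+|y|^2}$. The projection from $x_0^\perp$ to $x^\perp$ has singular values in $[(1+|y|^2)^{-1/2},1]$. So, at points near which the support function $h$ is $C^2$,
\begin{equation}\label{chart}
(1+|y|^2)^{-3k/2}\,\sigma_k(b(x))\le\sigma_k(D^2u(y))\le\sigma_k(b(x)).
\end{equation}

The quantity $\cH[P]$ is the second derivative of
\[
\hat P(x,s)=|x|\,P(x/|x|,s/|x|)
\]
in the direction $(e,\xi)$. Since $\hat P$ is homogeneous of degree one, {\bf (C$_\gamma$)} says that $\hat P_\gamma$ is locally convex on $(\R^n\setminus\{0\})\times(0,\infty)$. Now $\hat P_0=\hat P_\gamma^{1+\gamma/k}s^{-\gamma/k}$, and $(a,s)\mapsto a^{1+\gamma/k}s^{-\gamma/k}$ is convex and increasing in $a$. Hence {\bf (C$_\gamma$)} implies {\bf (C$_0$)}.

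The measure $S_k(K,\cdot)$ depends weakly continuously on $K$, and it equals $\sigma_k\dd x$ in the smooth case. Let
\[
V(K)=\int h_K\dd S_k(K,\cdot),
\]
a constant multiple of the $(k+1)$-th intrinsic volume. The Aleksandrov-Fenchel inequality \cite[Chapter 7]{Sch} gives
\begin{equation}\label{AF}
\int h_L\dd S_k(K,\cdot)\ge V(K)^{\frac k{k+1}}V(L)^{\frac1{k+1}} .
\end{equation}

From now on {\bf (A)} is assumed. For $K\in\cK$ we have $\max h_K\le C(n)\int h_K\dd x$, and also $\Psi(x,s)\ge(s-1)\psi(x,1)$. Therefore
\begin{equation}\label{upper}
\max h_K\le C(n)\Big(1+\frac{J(K)}{\min\psi(\cdot,1)}\Big).
\end{equation}
For $K,L\in\cK$ put
\[
R(K,L)=\int\big[\Psi(x,h_L)-\Psi(x,h_K)-\psi(x,h_K)(h_L-h_K)\big]\dd x .
\]
Since $\Psi$ is strictly convex in $s$, we have $R(K,L)>0$ unless $K=L$. The first lemma is a quantitative form of Lutwak's uniqueness argument \cite{Lut}.

\begin{lemma}\label{var}
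If $K,L\in\cK$, $J(L)\le J(K)$ and $c>0$, then
\begin{equation}\label{varineq}
\begin{split}
c\,V(K)^{\frac k{k+1}}&\big(V(L)^{\frac1{k+1}}-V(K)^{\frac1{k+1}}\big)+R(K,L)\\
&\le\int(h_L-h_K)\big(c\dd S_k(K,\cdot)-\psi(x,h_K)\dd x\big).
\end{split}
\end{equation}
In particular, if $(K,c)$ solves \eqref{weak}, then $V(L)<V(K)$ for all $L\neq K$ in $\cK$ with $J(L)\le J(K)$. There is at most one solution for each value of $J$.
\end{lemma}

\begin{proof}
We have
\[
-\int\psi(x,h_K)(h_L-h_K)\dd x=R(K,L)+J(K)-J(L)\ge R(K,L).
\]
Together with \eqref{AF} this gives \eqref{varineq}. For a solution the right side of \eqref{varineq} is zero, and the other assertions follow.
\end{proof}

Along the flow we write $\psi$ for $\psi(x,h(x,t))$, and we set
\[
w=(\sigma_k/\psi)^\beta,\qquad v=\eta^\beta w,\qquad \dd\mu=h\psi\dd x .
\]
Then \eqref{flow} and \eqref{eta} become
\begin{equation}\label{seq}
\pd_th=h(v-1),\qquad\int(v-1)\dd\mu=0 .
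\end{equation}
We also write $V(t)=V(K_t)$ and
\begin{gather*}
D(t)=\int\Big(\frac{\eta\sigma_k}{\psi}-1\Big)^2\dd\mu,\qquad I(t)=\int(\eta\sigma_k-\psi)\dd x,\\
E(t)=\int\Big(\int_1^{h(x,t)}\psi(x,s)\frac{\dd s}{s}\Big)\dd x .
\end{gather*}

\begin{lemma}\label{mono}
Along the flow $J(K_t)$ is constant, and
\[
\eta V'\ge(k+1)D,\qquad E'\ge\beta I,\qquad
0\le\int\dd\mu-\eta V\le\Big(D\int\dd\mu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
First, $\frac{\dd}{\dd t}J(K_t)=\int(v-1)\dd\mu=0$. Put $y=\eta\sigma_k/\psi$, so that $v=y^\beta$. Since $\nabla_i\sigma_k^{ij}=0$, we have $V'=(k+1)\int\sigma_k\pd_th\dd x$. By \eqref{seq},
\[
\frac{\eta V'}{k+1}=\int y(y^\beta-1)\dd\mu=\int(y-1)(y^\beta-1)\dd\mu\ge D .
\]
Next, $y^\beta-1\ge\beta(y-1)$. This gives $E'=\int\psi\,(y^\beta-1)\dd x\ge\beta I$ and $\int(1-y)\dd\mu\ge0$. Finally $\int(1-y)\dd\mu=\int\dd\mu-\eta V$, and the Cauchy-Schwarz inequality gives the last bound.
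\end{proof}

Define
\[
a^{ij}=\beta hv\,\frac{\sigma_k^{ij}}{\sigma_k},\qquad
\cL=a^{ij}\big(\nabla_{ij}+2h^{-1}h_i\nabla_j\big),\qquad q=\frac{h\,\pd_s\psi}{\psi}.
\]

\begin{lemma}\label{evol}
Along the flow,
\begin{align}
(\pd_t-\cL)w&=\beta(k-q)(v-1)w,\label{evw}\\
(\pd_t-\cL)r&=-2r-a^{ij}b_{il}b_{lj}+v\,\Theta,\label{evr}\\
(\pd_t-a^{ij}\nabla_{ij})h&=h\Big(\sum_ia^{ii}-1-(k\beta-1)v\Big),\label{evh}
\end{align}
where
\[
\Theta=2r+k\beta h^2-\beta hh_l\nabla_l\log\psi-2\beta\sigma_k^{-1}\sigma_k^{ij}b_{jl}h_ih_l
\]
and $\nabla_l\log\psi$ is the total derivative. At a point where $b$ is diagonal, and with $P=P_{1/\beta}(x,h(x,t))$,
\begin{equation}\label{evb}
\lambda_1(\pd_t-a^{ij}\nabla_{ij})b^{11}\le\sum_ia^{ii}+1-(1+k\beta)hv\,\frac{\nabla_{11}P+P}{\lambda_1P}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{seq},
\[
\pd_t\sigma_k=\sigma_k^{ij}(hv_{ij}+2h_iv_j)+k\sigma_k(v-1),\qquad \pd_t\log\psi=q(v-1),
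\]
which gives \eqref{evw}. Equation \eqref{evh} follows from $a^{ij}b_{ij}=k\beta hv$. For \eqref{evr}, combine \eqref{r} with
\[
\pd_tr=2r(v-1)+hh_lv_l,\qquad a^{ij}b_{ijl}=hv_l+\beta hv\nabla_l\log\psi .
\]

To prove \eqref{evb}, put $Y=\sigma_k^{-1/k}$ and $F=hv=\eta^\beta P^{1+k\beta}Y^{-k\beta}$. As a function of $(P,Y)$, $F$ is convex and homogeneous of degree one. Hence
\[
\nabla_{11}F+F\ge(1+k\beta)\frac FP(\nabla_{11}P+P)-k\beta\frac FY(\nabla_{11}Y+Y).
\]
Since $Y$ is a concave function of $b^{-1}$,
\[
\nabla_{11}Y\le\frac{Y}{k\sigma_k}\sum_i\sigma_k^{ii}\Big(-\nabla_{11}b_{ii}+2\sum_j\frac{b_{ij1}^2}{\lambda_j}\Big).
\]
Now use $\pd_tb_{11}=\nabla_{11}F+F-\lambda_1$, the identity $k\beta F=\sum_ia^{ii}\lambda_i$, and \eqref{comm}. We obtain
\[
\begin{split}
\pd_tb_{11}\ge{}&\sum_ia^{ii}\Big(\nabla_{ii}b_{11}-2\sum_j\frac{b_{1ji}^2}{\lambda_j}\Big)-\lambda_1\Big(\sum_ia^{ii}+1\Big)\\
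&+(1+k\beta)\frac FP(\nabla_{11}P+P).
\end{split}
\]
This is \eqref{evb}, because $\pd_tb^{11}=-\lambda_1^{-2}\pd_tb_{11}$ and
\[
\nabla_{ii}b^{11}=-\lambda_1^{-2}\Big(\nabla_{ii}b_{11}-2\sum_j\frac{b_{1ji}^2}{\lambda_j}\Big).\qedhere
\]
\end{proof}

\section{The long-time existence of the flow}

In this section and the next we work under the hypotheses of Theorem \ref{thm1}. The linearization of \eqref{seq} is a strictly parabolic operator plus a nonlocal term, which has order zero after integration by parts. Short-time existence and uniqueness are therefore standard. Let $[0,T)$ be the maximal interval on which $h$ is smooth and positive with $b>0$.

\begin{lemma}\label{C0}
There is a constant $C$, independent of $T$, such that
\[
e^{-t}\min h(\cdot,0)\le h\le C,\quad|\nabla h|\le C,\quad\eta\le C,\quad\int_0^TD\dd t\le C .
\]
If $\bar\psi(s)=o(s^k)$ as $s\to0$, then also $h\ge C^{-1}$.
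\end{lemma}

\begin{proof}
The lower bound for $h$ holds because $\pd_th\ge-h$. The upper bound follows from \eqref{upper}, and it bounds $|\nabla h|$, $V$ and $\int\dd\mu$. Lemma \ref{mono} then gives $\eta\le C/V(0)$ and $D\le CV'$, which proves the first assertion.

Let $J_0=J(K_0)$. The set $\mathcal B=\{t:D(t)>J_0/4\}$ has measure at most $C$. Since $s\psi\ge\Psi$, we have $\int\dd\mu\ge J_0$. So for $t\notin\mathcal B$, Lemma \ref{mono} gives $\eta V\ge J_0/2$, and hence $\eta\ge\eta_0$ for some constant $\eta_0>0$.

Choose $\delta>0$ such that $\bar\psi(s)\le\eta_0s^k$ for $s\le\delta$. At a spatial minimum of $h$ we have $\sigma_k\ge h^k$. Thus $v\ge1$ there if $h_{\min}(t)\le\delta$ and $t\notin\mathcal B$. It follows that $(\log h_{\min})'\ge-\mathbf 1_{\mathcal B}$ almost everywhere on $\{h_{\min}\le\delta\}$. Therefore
\[
h_{\min}(t)\ge e^{-|\mathcal B|}\min\{\delta,h_{\min}(0)\}.\qedhere
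\]
\end{proof}

In the next two lemmas we suppose that $h\ge h_*>0$ on $[0,T)$, where $T\le\infty$. The constants may depend on $h_*$, but not otherwise on $T$. Note that $q$ and $\Theta$ are then bounded.

\begin{lemma}\label{sigma}
The quantities $\sigma_k$, $w$, $\eta$ and $v$ lie between $C^{-1}$ and $C$.
\end{lemma}

\begin{proof}
Let $r_0=\sup r$, and consider a spatial maximum of
\[
Q=\log w-\log(2r_0-r).
\]
At this point $w\ge\frac12\max w(\cdot,t)$. Since $\max v(\cdot,t)\ge1$ by \eqref{seq}, we have $v\ge\frac12$ there. By \eqref{top},
\[
a^{ij}b_{il}b_{lj}\ge C^{-1}v\lambda_{\max}\ge C^{-1}v\sigma_k^{1/k}.
\]
The quadratic gradient terms in $(\pd_t-\cL)Q$ cancel at a critical point of $Q$. So \eqref{evw} and \eqref{evr} give
\[
\pd_tQ\le C(1+v)-C^{-1}v\sigma_k^{1/k}\le v\big(3C-C^{-1}\sigma_k^{1/k}\big).
\]
This is negative when $Q$ is large. Hence $w\le C$. Since $\eta^{-\beta}$ is the $\mu$-average of $w$, we also get $\eta\ge C^{-1}$.

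Next, at a spatial minimum of $\tilde Q=\log w-Ar$ with $A>0$, the same two equations give
\[
\pd_t\tilde Q\ge Ah_*^2-C-C(1+A)v .
\]
Fix $A$ with $Ah_*^2\ge C+1$. Since $v=\eta^\beta w$ and $\eta$ is bounded, the right side is positive when $\tilde Q$ is very negative. Hence $w\ge C^{-1}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{C2}
We have $C^{-1}e^{-Ct}\le\lambda_i\le Ce^{Ct}$. If {\bf (C$_{1/\beta}$)} is strict, then $C^{-1}\le\lambda_i\le C$.
\end{lemma}

\begin{proof}
At a given time, let the largest eigenvalue of $b^{-1}/h$ over $\uS$ be attained at $x$ in the direction $e_1$, with $b(x)$ diagonal. By the chain rule,
\[
\nabla_{11}P+P=\cH[P_{1/\beta}]+\lambda_1\pd_sP_{1/\beta},
\]
where $\cH$ is evaluated at $s=h$, $e=e_1$ and $\xi=h_1$. When we combine \eqref{evb} with \eqref{evh}, the terms $\sum a^{ii}$ cancel. By Lemma \ref{sigma},
\[
\pd_t\log\frac{b^{11}}h\le C-C^{-1}\cH[P_{1/\beta}]\,\frac{b^{11}}{h}.
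\]
Since $\cH[P_{1/\beta}]\ge0$, the maximum of $b^{11}/h$ grows at most exponentially. In the strict case $\cH[P_{1/\beta}]\ge C^{-1}$, because its arguments stay in a compact set, and the maximum is bounded. The upper bounds follow from $\lambda_{\max}\lambda_{\min}^{k-1}\le C\sigma_k$.
\end{proof}

Bounds for $h^{\pm1}$ and $\lambda_i^{\pm1}$ imply bounds for all derivatives of $h$, as follows. Equation \eqref{evw} is then uniformly parabolic with bounded coefficients, so $w$ is H\"older continuous in space and time by \cite{KS}. At each time, $h$ solves the concave uniformly elliptic equation $\sigma_k^{1/k}=(\psi w^{1/\beta})^{1/k}$. Hence $h(\cdot,t)$ is bounded in $C^{2,\alpha}$ by \cite[Chapter 8]{CC}. Since $\pd_th$ is bounded, interpolation shows that $\nabla^2h$ and $\eta$ are H\"older continuous in $t$. The Schauder estimates give the higher derivatives.

If $T<\infty$, Lemma \ref{C0} allows us to take $h_*=e^{-T}\min h(\cdot,0)$. The estimates above then show that the flow extends past $T$. Thus $T=\infty$, and Theorem \ref{thm1}(i) is proved.

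\section{Convergence of the flow}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Since $h\le C$, we have $E\le C$ and $I\ge-C$. By Lemma \ref{mono}, $\int_0^tI$ is therefore bounded from above. By Lemma \ref{C0}, the set $\{D\ge\delta\}$ has finite measure for each $\delta>0$. If we had $I\ge\delta$ at all large times outside this set, then $\int_0^tI$ would tend to infinity. Hence there are $t_j\to\infty$ with
\begin{equation}\label{times}
D(t_j)\to0,\qquad\limsup_{j\to\infty}I(t_j)\le0 .
\end{equation}
After passing to a subsequence, $K_{t_j}\to K\in\cK$ and $\eta(t_j)\to c\ge0$. We have $J(K)=J(K_0)$, and the signed measures $(\eta\sigma_k-\psi)\dd x$ converge weakly to
\[
\vartheta=c\,S_k(K,\cdot)-\psi(x,h_K)\dd x .
\]

Since $\int h\,|\eta\sigma_k-\psi|\dd x\le C\sqrt D$, we have $h_K\vartheta=0$. So $\vartheta$ is concentrated on $\{h_K=0\}$. On that set $\vartheta\ge0$, because $\psi(x,0)=0$. By \eqref{times} the total mass of $\vartheta$ is at most zero, and hence $\vartheta=0$. As $J(K)>0$, the function $\psi(x,h_K)$ does not vanish identically, so $c>0$. Thus $(K,c)$ solves \eqref{weak}.

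Since $V(t)$ is monotone, $V(t)\to V(K)$. Every limit point $L$ of $K_t$ as $t\to\infty$ therefore satisfies $V(L)=V(K)$ and $J(L)=J(K)$. Lemma \ref{var} gives $L=K$, and it also gives the uniqueness of $(K,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
If $h_K>0$, then $h\ge h_*>0$ for all time by part (ii). By Section 3, all spatial derivatives of $h$ are bounded, $b\ge C^{-1}$ and $\eta\ge C^{-1}$. In particular $\pd K$ is smooth and strictly convex.

Let $d(t)=\|h(\cdot,t)-h_K\|_{L^2}$. Since $\pd_s\psi\ge C^{-1}$ on the relevant range of $s$, both $R(K_t,K)$ and $R(K,K_t)$ are at least $C^{-1}d^2$. Apply \eqref{varineq} with $(K_t,K,\eta)$ in place of $(K,L,c)$. As $V(t)\le V(K)$, we get
\[
V(K)-V(t)+d^2\le Cd\sqrt D .
\]
Hence $V(K)-V(t)\le CD\le CV'(t)$, and $V(K)-V(t)$ decays exponentially. Applying \eqref{varineq} to the solution $(K,c)$ with $L=K_t$ gives $d^2\le C(V(K)-V(t))$. So $d$ decays exponentially, and by interpolation so does every $C^l$ norm of $h-h_K$.
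\end{proof}

\section{Regularity and positivity of the limit}

We first prove an estimate of Pogorelov type; compare \cite{CW01} for the Dirichlet problem. The weight is the support function taken with respect to a point which may lie outside the body.

\begin{lemma}\label{Pog}
Let $h\in C^\infty(\uS)$ satisfy $b>0$ and $\log\sigma_k=\Phi(x,h)$. Let $z\in\R^n$ and $\chi=h+\ip zx$. Suppose that $|h|+|\nabla h|+|z|\le C_0$. Suppose also that the first and second derivatives of $\Phi$ are bounded by $C_0$ at the points $(x,h(x))$ with $\chi(x)>0$. Then $\chi\lambda_{\max}\le C(n,k,C_0)$.
\end{lemma}

\begin{proof}
Let $A=1/(4C_0^2)$. We may assume that $\chi\lambda_{\max}e^{Ar}$ has a positive maximum at a point $x$, that $b(x)$ is diagonal, and that $\lambda_1=\lambda_{\max}(x)\ge1$. Choose a local unit vector field $\xi$ with
\[
\xi=e_1,\qquad\nabla_i\xi=\lambda_1^{-1}\sum_{j>1}b_{1ji}e_j\qquad\text{at }x,
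\]
and put $\ell=b(\xi,\xi)\le\lambda_{\max}$. Then $Q=\log\ell+\log\chi+Ar$ has a local maximum at $x$. At that point $\ell_i=b_{11i}$. Writing $\xi^j_i=\ip{\nabla_i\xi}{e_j}$, we also have
\[
\begin{split}
\ell_{ii}&=\nabla_{ii}b_{11}+\sum_{j>1}\big(4b_{1ji}\xi^j_i-2(\lambda_1-\lambda_j)(\xi^j_i)^2\big)\\
&\ge\nabla_{ii}b_{11}+\frac2{\lambda_1}\sum_{j>1}b_{1ji}^2 .
\end{split}
\]

Let $G^{ii}=\sigma_k^{ii}/\sigma_k$ and $G^{11,jj}=\sigma_k^{-1}\pd^2\sigma_k/\pd\lambda_1\pd\lambda_j$. Differentiate the equation twice in the direction $e_1$. The concavity of $\log\sigma_k$ in the eigenvalues gives
\[
\sum_iG^{ii}\nabla_{11}b_{ii}\ge-C\lambda_1+2\sum_{j>1}G^{11,jj}b_{11j}^2 .
\]
Because $b>0$, we have $G^{11}+\lambda_1G^{11,jj}\ge G^{jj}$ for $j>1$. Put $\theta_i=b_{11i}/\lambda_1$. Using \eqref{comm} and $\sum G^{ii}\lambda_i=k$, we obtain
\[
\sum_iG^{ii}(\log\ell)_{ii}\ge\sum_iG^{ii}-C+\sum_{j>1}G^{jj}\theta_j^2-G^{11}\theta_1^2 .
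\]
Since $\chi_{ii}=\lambda_i-\chi$,
\[
\sum_iG^{ii}(\log\chi)_{ii}\ge-\sum_iG^{ii}-\sum_iG^{ii}\frac{\chi_i^2}{\chi^2}.
\]
By \eqref{r} and the once differentiated equation, $\sum G^{ii}r_{ii}\ge G^{11}\lambda_1^2-C$. Adding these inequalities, we find
\begin{equation}\label{Pog1}
0\ge\sum_{j>1}G^{jj}\Big(\theta_j^2-\frac{\chi_j^2}{\chi^2}\Big)+G^{11}\Big(A\lambda_1^2-\theta_1^2-\frac{\chi_1^2}{\chi^2}\Big)-C .
\end{equation}

The condition $\nabla Q=0$ reads $\theta_i=-\chi_i/\chi-A\lambda_ih_i$ for each $i$. Hence
\[
\theta_j^2-\frac{\chi_j^2}{\chi^2}\ge-\frac{C\lambda_j}{\chi},\qquad
\theta_1^2\le\frac{2\chi_1^2}{\chi^2}+\frac A2\lambda_1^2 .
\]
Since $\sum G^{jj}\lambda_j=k$ and $\chi\le C$, inequality \eqref{Pog1} becomes
\[
G^{11}\Big(\frac A2\lambda_1^2-\frac C{\chi^2}\Big)\le\frac C\chi .
\]
By \eqref{top}, $G^{11}\lambda_1\ge k/(n-1)$, and so $\chi\lambda_1\le C$.
\end{proof}

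We also use the constant rank theorem of Bian \& Guan \cite{BG}, in the following form. Let $u$ be a smooth locally convex solution of $\mathcal F(D^2u,u,x)=0$ on a connected open set, with $\mathcal F$ smooth. Suppose that $\mathcal F$ is elliptic along $u$, that $\mathcal F(0,u(x),x)\ne0$, and that the set
\[
\{(B,s,x):B>0,\ \mathcal F(B^{-1},s,x)\le0\}
\]
is locally convex. Then $D^2u$ has constant rank.

\begin{proof}[Proof of Theorem \ref{thm2}]
Uniqueness is contained in Lemma \ref{var}.

\emph{Step 1. Approximation and existence.} As in \cite{CW06,BIS} for $k=n-1$, we approximate $\psi$ by functions that decay rapidly at $s=0$. Here the approximation must also preserve the convexity condition. For $0<\eps<1$ put
\[
\psi_\eps=s^\eps\big(\psi^{-1/k}+\eps s^{-2}\big)^{-(k+\eps)} .
\]
This function satisfies {\bf (A)}, and it is $O(s^{2k})$ as $s\to0$. Moreover
\[
(s^\eps/\psi_\eps)^{1/(k+\eps)}=P_0+\eps s^{-2},\qquad\cH[s^{-2}]=6\xi^2s^{-4}+3s^{-2}>0 .
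\]
So $\psi_\eps$ satisfies strict {\bf (C$_\eps$)}. For bounded $s$ we have
\begin{equation}\label{dom}
\psi_\eps\le s^\eps\psi^{1+\eps/k}\le C\psi,
\end{equation}
with $C$ independent of $\eps$. As $\eps\to0$, $\psi_\eps\to\psi$ smoothly on compact subsets of $\{s>0\}$, and hence uniformly for bounded $s\ge0$.

Run the flow for $\psi_\eps$ with $\beta=1/\eps$, starting from the centered ball on which the corresponding functional $J_\eps$ equals $J_0$. The radii of these balls have a positive limit as $\eps\to0$. By Lemma \ref{C0} and Theorem \ref{thm1}, the flow converges to a smooth strictly convex body $K_\eps$. Its support function $h_\eps$ is positive, and
\[
c_\eps\sigma_k=\psi_\eps(x,h_\eps),\qquad J_\eps(K_\eps)=J_0 .
\]
By \eqref{upper}, $h_\eps\le C$. By the monotonicity of $V$, we have $C^{-1}\le V(K_\eps)\le C$. Since
\[
c_\eps V(K_\eps)=\int h_\eps\psi_\eps(x,h_\eps)\dd x\in[J_0,C],
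\]
we get $C^{-1}\le c_\eps\le C$. Along a sequence $\eps\to0$, the pairs $(K_\eps,c_\eps)$ converge to a solution $(K,c)$ of \eqref{weak} with $J(K)=J_0$.

\emph{Step 2. Interior points.} Suppose that $K\subset x_0^\perp$ for some $x_0\in\uS$. Let $U_\delta$ be the spherical cap of radius $\delta<\pi/2$ about $x_0$. Consider the local parallel set of $K$ at distance $t$ with normals in $U_\delta$. It consists of the points $y+sx_0$, with $y\in x_0^\perp$ and $s>0$, for which $d=\operatorname{dist}(y,K)$ satisfies $d\le s\tan\delta$ and $d^2+s^2\le t^2$. Compute its volume with the Steiner formula in $x_0^\perp$ and polar coordinates in $(d,s)$. Comparing the coefficient of $t^{n-k}$ with the local Steiner formula \cite[Chapter 4]{Sch} gives
\[
S_k(K,U_\delta)=C(n,k)\,S_k(K,\uS)\int_0^\delta\sin^{n-2-k}\theta\dd\theta ,
\]
with $C(n,k)>0$. The right side is of order $\delta^{n-1-k}$, because $S_k(K,\cdot)\neq0$. But \eqref{weak} gives $S_k(K,U_\delta)\le C\delta^{n-1}$, which is a contradiction.

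Thus $K$ has an interior point $z$. There is $\varrho>0$ such that $h_K$, and $h_\eps$ for small $\eps$, are at least $\varrho+\ip zx$.

\emph{Step 3. Smoothness on $\Omega=\{h_K>0\}$.} For $0<\delta<1$ let $\chi=h_\eps+\delta\ip zx$. Where $\chi>0$ we have $\delta h_\eps\ge\delta\varrho+\delta\ip zx>\delta\varrho-h_\eps$, and so $h_\eps\ge\delta\varrho/2$. Lemma \ref{Pog} therefore applies with a constant depending on $\delta$ but not on $\eps$.

On any compact subset of $\Omega$, the function $\chi$ has a uniform positive lower bound once $\delta$ and $\eps$ are small. On such a set the matrices $b$ of $h_\eps$ satisfy $0<b\le C$ and $\sigma_k\ge C^{-1}$. They lie in a compact subset of the G\aa rding cone, so the equations are uniformly elliptic. By the Evans-Krylov and Schauder estimates, $h_K\in C^\infty(\Omega)$.

\emph{Step 4. Strict convexity on $\Omega$.} The set $Z=\{h_K=0\}$ is spherically convex and lies in $\{\ip zx\le-\varrho\}$. If $x_1\in Z$, every half great circle from $x_1$ to $-x_1$ meets $Z$ in an initial arc. Hence $\Omega$ is connected.

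Let $E_k$ be the $k$-th elementary symmetric function of $n\times n$ symmetric matrices, divided by $\binom{n-1}k$. On the cone over $\Omega$, the homogeneous function $h_K$ solves
\[
c\,E_k(D^2h_K)-\hat P_0(x,h_K)^{-k}=0 .
\]
This equation is elliptic along $h_K$, since $D^2h_K\ge0$ and $E_k(D^2h_K)>0$. The set in the constant rank theorem is
\[
\big\{(B,s,x):\hat P_0(x,s)\le\big(cE_k(B^{-1})\big)^{-1/k}\big\}.
\]
It is locally convex by {\bf (C$_0$)} and the concavity of $B\mapsto E_k(B^{-1})^{-1/k}$. So $b$ has constant rank on $\Omega$.

The points of $\pd K$ of the form $ty$, with $t>1$ and $y\in\operatorname{int}K$, form a nonempty relatively open subset of $\pd K$. Any outer normal $x$ at such a point satisfies $h_K(x)=t\ip yx>\ip yx$, so $x\in\Omega$. Thus the image of $\Omega$ under the map $Dh_K$ has positive $(n-1)$-dimensional measure. The Jacobian of this map is $\det b$, which therefore does not vanish identically. Hence $b>0$ on $\Omega$.

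\emph{Step 5. Positivity.} In case (b), uniqueness shows that $K$ is invariant under the group. The centroid of $K$ is then fixed by the group, so it is the origin. By Step 2 it is an interior point.

In case (a), we may assume that $z\neq0$. Put $x_0=-z/|z|$, and define $u$ and $u_\eps$ from $h_K$ and $h_\eps$ as in \eqref{chart}. Choose $L$ so large that $Z$ corresponds to a subset of $\{|y|<L\}$. By \eqref{chart}, \eqref{dom} and $h_\eps\le u_\eps$,
\[
\sigma_k(D^2u_\eps)\le C_1\bar\psi(u_\eps),
\]
with $C_1$ independent of $\eps$. For $A,\delta>0$, let $\Gamma$ solve
\[
\Gamma'=\big(A\bar\Psi(\Gamma)\big)^{\frac1{k+1}},\qquad\Gamma(L)=\delta .
\]
For fixed $A$, condition \eqref{Vaz} shows that $\Gamma$ exists on $[L,3L]$ when $\delta$ is small, and that $\Gamma(3L)\to0$ as $\delta\to0$. Fix $y_1$ with $|y_1|=2L$, and put $g(y)=\Gamma(|y-y_1|)$ for $|y|\le L$. Then $g$ is convex, and
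\[
\sigma_k(D^2g)\ge\frac k{n-1}\,\Gamma''\Big(\frac{\Gamma'}{3L}\Big)^{k-1}=\frac{kA\,\bar\psi(g)}{(n-1)(k+1)(3L)^{k-1}} .
\]
Choose $A$ so that the right side is at least $2C_1\bar\psi(g)$. Then choose $\delta$ so that $g<u$ on $\{|y|=L\}$. The same inequality holds with $u_\eps$ in place of $u$ when $\eps$ is small. At a positive interior maximum of $g-u_\eps$ we would have $0\le D^2g\le D^2u_\eps$, and hence
\[
2C_1\bar\psi(g)\le C_1\bar\psi(u_\eps)\le C_1\bar\psi(g),
\]
which is impossible. So $u_\eps\ge g\ge\delta$ on $\{|y|\le L\}$. Letting $\eps\to0$, we conclude that $Z$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
All constants in this proof are independent of $\tau$. Put $f=(1-\tau\ip x{x_0})^{-m}$. Since $f\ge2^{-m}$, estimate \eqref{upper} gives $h_K\le R_0$.

We first bound $c$. Let $L$ be the convex hull of the origin and the ball with center $-tx_0$ and radius $t/2$. Then $h_L=0$ where $\ip x{x_0}\ge\frac12$, and $f\le2^m$ elsewhere. So we can fix $t>0$ such that $J(L)\le J_0$ for all $\tau$. By Lemma \ref{var}, $V(L)\le V(K)$, and \eqref{AF} gives
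\[
c\,V(L)\le c\int h_L\dd S_k(K,\cdot)=\int\frac{h_Lf}{\varphi(h_K)}\dd x\le C .
\]
Thus $c\le C$.

Let $\eps=\sqrt{1-\tau}$, and let $u(y)=h_K(x_0+y)$ for $|y|\le\eps$. On this ball $f\ge(2\eps^2)^{-m}$ and $h_K(x)\ge u(y)/2$. By \eqref{chart},
\begin{equation}\label{sub}
\sigma_k(D^2u)\ge\frac{\eps^{-2m}}{C\,\varphi(u/2)}\qquad\text{where }u>0 .
\end{equation}

Put $\phi(s)=\int_0^s1/\varphi$. Since \eqref{Vaz} fails, the function $s\mapsto\int_0^s\phi^{-1/(k+1)}$ is finite. Let $\Gamma:[0,t_0]\to[0,R_0]$ be its inverse. Then $\Gamma(0)=\Gamma'(0)=0$, and for $t>0$
\[
\Gamma''(\Gamma')^{k-1}=\frac1{(k+1)\varphi(\Gamma)},\qquad(\Gamma')^k\le\frac{t_0}{\varphi(\Gamma)} ,
\]
where the second relation follows by integrating the first. Define the $C^1$ function
\[
g(y)=2\Gamma\big(t_0(2|y|/\eps-1)_+\big).
\]
It vanishes for $|y|\le\eps/2$, and $g=2R_0\ge u$ for $|y|=\eps$. In the annulus between these spheres,
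\begin{equation}\label{super}
\sigma_k(D^2g)\le C\eps^{-2k}\big(\Gamma''(\Gamma')^{k-1}+(\Gamma')^k\big)\le\frac{C\eps^{-2k}}{\varphi(g/2)} .
\end{equation}

Suppose that $u-g$ has a positive maximum at $y_*$. If $|y_*|\le\eps/2$, then $Du(y_*)=0$, so $y_*$ minimizes the convex function $u$. It also maximizes $u$ on $\{|y|\le\eps/2\}$. Thus $u$ is a positive constant on this ball, contrary to \eqref{sub}.

So $y_*$ lies in the open annulus, and there $0\le D^2u\le D^2g$ and $u>g$. Now \eqref{sub} and \eqref{super} give $\eps^{-2m}\le C\eps^{-2k}$. This is false for small $\eps$, since $m>k$. Hence $u\le g$, and $u=0$ on $\{|y|\le\eps/2\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\psi=fs^{p-1}$. By \eqref{Hlow}, condition \eqref{HMS} gives {\bf (C$_\gamma$)} for $0\le\gamma\le\min\{1,p-1\}$, so Theorems \ref{thm1} and \ref{thm2} apply. If $(K,c)$ is a solution, then so is $(tK,t^{p-1-k}c)$ for every $t>0$. By uniqueness these are all the solutions, and exactly one of them has constant $1$.

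For the last assertion, note that \eqref{Vaz} fails when $p<k+1$. Apply Theorem \ref{thm3} with $m=k+p-1$. For $f=(1-\tau\ip x{x_0})^{-m}$, the left side of \eqref{HMS} equals $\delta_{ij}$.
\end{proof}

\end{document}
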